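\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amssymb,hyperref}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Imgn}{Im}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}

\begin{document}
\title[Complex multiplication and rational K\"ahler metrics]
{Complex multiplication, rational K\"ahler metrics\\
and the Cayley--Hamilton theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give an elementary proof of Chen's theorem that the abelian varieties
of CM-type are exactly those which carry a constant rational K\"ahler metric.
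We write the complex structure as a real polynomial in one rational
endomorphism, and conversely we obtain a metric by approximating the
complex structure by a rational endomorphism.
We use neither Hodge groups, nor Albert's classification,
nor the theory of CM-fields.
\end{abstract}
\maketitle

\section{Introduction and results}
The subject of this note is the main theorem of Meng Chen's paper \cite{Chen},
which characterizes complex multiplication (CM) on a complex abelian variety
in terms of flat metrics.

In dimension one the characterization can be seen directly.
A constant K\"ahler metric on $\C/(\Z\oplus\tau\Z)$ is a multiple of $|dz|^2$,
whose Gram matrix in the basis $1,\tau$ has the entries
$1$, $\operatorname{Re}\tau$ and $|\tau|^2$.
These are all rational precisely when $\tau$ is imaginary quadratic,
i.e.\ when the curve has CM.

The interest in higher dimensions comes from physics.
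Moore \cite{Moore} related CM on elliptic curves to rational conformal
field theories. For a torus of any dimension, the theory is rational exactly
when the metric and the B-field are rational (see Wendland
\cite[\S4.5]{Wendland}). Gukov and Vafa \cite{GV} proposed that rationality is
governed by CM on a Calabi--Yau target and on its mirror.
Chen tested this proposal on abelian varieties by means of the following result
(\cite[Thm.~2.5]{Chen}, see also \cite{ChenThesis}).
It is also an essential input to the later work of Kidambi, Okada and
Watari \cite{KOW1,KOW2}.

\smallskip\noindent
\textbf{Theorem \ref{Thm:Main}} (Chen)\textbf{.}
\textit{For a complex abelian variety $X$, being of CM-type is equivalent to
carrying a constant rational K\"ahler metric.}

\smallskip\noindent
(Here $X$ need not be simple, and ``rational'' refers to the values of the
metric on the period lattice.)

The proofs known to us are those of \cite[\S2]{Chen}, and they run as follows.
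(a) A rational K\"ahler metric makes the real points of the Hodge group compact.
The conjugacy of Cartan involutions and a Zariski density theorem show that
the group is then commutative, and Mumford's criterion \cite{Mumford} gives CM.
(b) For simple $X$, a second proof of this implication goes through the four
types in Albert's classification of division algebras with positive involution.
(c) The opposite implication uses that the field acting on $X$ is a CM-field,
the description of $X$ up to isogeny by a CM-type, and an explicit Riemann form.

Our proof replaces all of this by the Cayley--Hamilton theorem,
B\'ezout's identity and the density of $\Q$ in $\R$.
Let $I$ be the complex structure of $X$ and $E$ a Riemann form.
A rational K\"ahler metric can be written as $E(\eta\,\cdot,\cdot)$ with
$\eta\in\End_\Q(X)$. The eigenvalues of $\eta$ lie in the upper half-plane,
and this makes $I$ a real polynomial in $\eta$.
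Every $\eta$-stable rational subspace therefore defines an abelian subvariety,
so for simple $X$ the algebra $\Q[\eta]$ is a field of degree $2\dim X$.
Conversely, given such a field $K$, the operator $I$ is a limit of elements
of $K$. For $\beta\in K$ close to $I$, the symmetric part of
$E(\beta\,\cdot,\cdot)$ is a rational K\"ahler metric.

The closest earlier argument is (b). The operator $\eta$, the computation of
the sign of its eigenvalues, and the final appeal to simplicity all occur there.
Chen applies them to the center of $\End_\Q(X)$, after the classification has
shown it to be a CM-field. What we add is that the single operator $\eta$
suffices, with no information about $\End_\Q(X)$, and that approximation
can take the place of (c).
Further antecedents are named in Remark \ref{Rem:Credit}.
We do not revisit the parts of \cite{Chen} on mirror symmetry and vertex algebras.

Section \ref{Sect:Proof} contains the whole proof of Theorem \ref{Thm:Main}.
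In Section \ref{Sect:Example} we read off the CM-field and the CM-type from
the metric and work out an example.

\section{Rational K\"ahler metrics and complex multiplication}\label{Sect:Proof}
This section proves Theorem \ref{Thm:Main}, starting from the definitions.
Write a complex torus of dimension $g$ as $X=V_\R/\Gamma$, where $\Gamma$ is a
lattice of rank $2g$, $V=\Gamma\otimes\Q$ and $V_\R=\Gamma\otimes\R$.
Let $I\in\End(V_\R)$ be multiplication by $i$.
A bilinear form on $V_\R$ is \textit{rational} if it has rational values on
$\Gamma\times\Gamma$, and \textit{compatible} if it is preserved by $I$.
A \textit{constant K\"ahler metric} is a compatible, symmetric and positive
definite form. All metrics below are constant.
The torus is an \textit{abelian variety} if it has a \textit{Riemann form},
i.e.\ a rational, compatible and alternating form $E$ with
\begin{equation}\label{Eq:Riemann}
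E(Iv,v)>0\qquad\text{for all }0\neq v\in V_\R .
\end{equation}
We fix such an $E$. By (\ref{Eq:Riemann}) it is non-degenerate.

We use the usual dictionary between tori and lattices \cite[Chap.~1]{BL}.
The algebra $\End_\Q(X)$ consists of the endomorphisms of $V$ whose
$\R$-linear extensions commute with $I$.
Two tori are isogenous when there is an isomorphism between their spaces $V$
which respects the complex structures.
Call a $\Q$-subspace $W\subset V$ \textit{complex} if $IW_\R\subset W_\R$.
The complex subspaces correspond to the abelian subvarieties
$W_\R/(W\cap\Gamma)$, on which $E$ restricts to a Riemann form.
So $X\neq0$ is \textit{simple} if $0$ and $V$ are its only complex subspaces.
The following definition is the one used in \cite{Mumford} and \cite{Chen}.

\begin{definition}\label{Def:CM}
We call a simple abelian variety $X$ \textup{of CM-type} when $\End_\Q(X)$
contains a number field of degree $2\dim X$.
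For an arbitrary abelian variety we require an isogeny to a product of simple
ones with this property.
\end{definition}

We need one fact from linear algebra.

\begin{lemma}\label{Lem:Poly}
Let $\eta$ be an endomorphism of the complex vector space $(V_\R,I)$
whose eigenvalues all have positive imaginary part.
Then $I=p(\eta)$ for some $p\in\R[t]$.
\end{lemma}
\begin{proof}
Write the characteristic polynomial of $\eta$ on this complex space as
$\chi=a+ib$ with $a,b\in\R[t]$.
If $\mu\in\C$ were a common root of $a$ and $b$, then both $\mu$ and $\bar\mu$
would be roots of $\chi$, contrary to the hypothesis.
So $ra+sb=1$ for some $r,s\in\R[t]$.
The Cayley--Hamilton theorem says that $a(\eta)+Ib(\eta)=0$.
Hence $Ia(\eta)=b(\eta)$ and $Ib(\eta)=-a(\eta)$, and
\[
I=I\circ(ra+sb)(\eta)=(rb-sa)(\eta).\qedhere
\]
\end{proof}

\begin{theorem}[Chen]\label{Thm:Main}
For a complex abelian variety $X$, being of CM-type is equivalent to
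carrying a constant rational K\"ahler metric.
\end{theorem}
\begin{proof}
Rational K\"ahler metrics can be transported by isogenies, added orthogonally
on products, and restricted to abelian subvarieties.
Moreover, given such a metric and a complex subspace $W$, we have
$V=W\oplus W^\perp$ with $W^\perp$ again complex.
By induction, an abelian variety with such a metric is isogenous to a product
of simple ones, each with such a metric.
It therefore suffices to prove both implications for simple $X$.

\smallskip
$\Leftarrow$: Let $G$ be a rational K\"ahler metric.
As $E$ and $G$ are rational and $E$ is non-degenerate, there is a unique
$\eta\in\End(V)$ with
\begin{equation}\label{Eq:Eta}
G(v,w)=E(\eta v,w)\qquad\text{for all }v,w\in V_\R .
\end{equation}
It commutes with $I$, because
\[
E(\eta Iv,Iw)=G(Iv,Iw)=G(v,w)=E(\eta v,w)=E(I\eta v,Iw).
\]
If $v\neq0$ is an eigenvector of $\eta$ in $(V_\R,I)$, say $\eta v=xv+yIv$
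with $x,y\in\R$, then
\[
0<G(v,v)=E(xv+yIv,v)=y\,E(Iv,v),
\]
and $y>0$ by (\ref{Eq:Riemann}).
By Lemma \ref{Lem:Poly}, $I$ is a real polynomial in $\eta$.
Thus every $\eta$-stable subspace of $V$ is complex, and so equals $0$ or $V$.

This means that $V$ is a simple module over the commutative ring
$K=\Q[\eta]\subset\End_\Q(X)$.
Hence $V\cong K/\mathfrak m$ for a maximal ideal $\mathfrak m$.
The elements of $\mathfrak m$ are endomorphisms of $V$ which annihilate $V$,
so $\mathfrak m=0$. Therefore $K$ is a field of degree $\dim_\Q V=2g$.

\smallskip
$\Rightarrow$: Let $K\subset\End_\Q(X)$ be a field of degree $2g$, and let
$K_\R$ be its real span in $\End(V_\R)$. Fix $0\neq v_0\in V$.
Comparing dimensions gives $V=Kv_0$, hence $V_\R=K_\R v_0$.
In particular $Iv_0=fv_0$ for some $f\in K_\R$.
The operator $I-f$ commutes with $K_\R$ and annihilates $v_0$, so it is zero.
Thus $I\in K_\R$.

Now $K$ is dense in $K_\R$, and $E(Iv,v)$ has a positive minimum on the unit
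sphere of any norm on $V_\R$.
So every $\beta\in K$ close enough to $I$ satisfies $E(\beta v,v)>0$ for all
$0\neq v\in V_\R$. For such a $\beta$ the symmetric form
\begin{equation}\label{Eq:Metric}
G(v,w):=E(\beta v,w)+E(\beta w,v)
\end{equation}
is positive definite. It is rational because $E$ and $\beta$ are.
It is compatible because $E$ is compatible and $\beta$ commutes with $I$.
\end{proof}

\begin{remark}\label{Rem:Credit}
Lemma \ref{Lem:Poly} is a form of the standard fact that spectral projections
are polynomials in the operator.
For the $\eta$ of (\ref{Eq:Eta}) it amounts to the polar decomposition
$I=\eta(-\eta^2)^{-1/2}$, the classical way of producing a complex structure
from a metric and a symplectic form (see \cite[\S2.5]{MS}, and \cite{MPS}
for its use in constructing abelian varieties).
That a CM-field acting on the tangent space through no pair of conjugate
embeddings forces CM goes back to Shimura \cite[\S4]{Shimura}.
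The inclusion $I\in K_\R$ is classical too.
Finally, (\ref{Eq:Metric}) equals $E((\beta-\beta')v,w)$, where $\beta'$ is the
Rosati adjoint of $\beta$, so our metric has the same shape as Chen's.
\end{remark}

\section{The CM-field of a metric and an example}\label{Sect:Example}
In this section we show that the structure of the field $K$,
which is an input in \cite{Chen}, comes out of the proof above.

\begin{corollary}\label{Cor:Field}
Let $G$ be a rational K\"ahler metric on a simple abelian variety $X$, and
define $\eta$ by (\ref{Eq:Eta}). Then $K=\Q[\eta]$ is a CM-field of degree $2g$,
with maximal totally real subfield $\Q[\eta^2]$.
It acts on $(V_\R,I)$ through those embeddings
$\sigma:K\hookrightarrow\C$ for which $\Imgn\sigma(\eta)>0$.
\end{corollary}
\begin{proof}
If $\eta v=xv+yIv$ with $v\neq0$, then $G(v,Iv)=0$ gives
\[
x\,G(v,v)=G(v,\eta v)=E(\eta v,\eta v)=0 .
\]
So the characteristic polynomial $\chi$ of $\eta$ on $(V_\R,I)$ has all its
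roots in $i\R_{>0}$.
The characteristic polynomial of $\eta$ on $V$ is $\chi\bar\chi$, and it is also
the minimal polynomial because $[K:\Q]=2g$.
Hence the numbers $\sigma(\eta)$ are non-zero and purely imaginary, and those in
the upper half-plane are exactly the roots of $\chi$. Both claims follow.
\end{proof}

As an illustration, take the surface $X=\C^2/(\sigma_1,\sigma_2)(\Z[\xi])$ of
\cite[\S4]{Chen}, where $\xi$ is a primitive fifth root of unity and
$\sigma_j(\xi)=e^{2\pi ij/5}$. On $V=\Q(\xi)$ put
\[
\eta=\xi-\xi^{-1},\qquad
G(v,w)=\Tr_{\Q(\xi)/\Q}(v\bar w),\qquad
E(v,w)=\Tr_{\Q(\xi)/\Q}(\eta^{-1}v\bar w).
\]
The eigenvalues of $\eta$ on $\C^2$ are $2i\sin(2\pi/5)$ and $2i\sin(4\pi/5)$.
Hence $E$ is a Riemann form, (\ref{Eq:Eta}) holds, and
$\chi=t^2-\sqrt5-ict$ with $c=\sqrt{5+2\sqrt5}$.
The Cayley--Hamilton relation is $\eta^2-\sqrt5=cI\eta$.
Together with $\eta^4+5\eta^2+5=0$ it gives the complex structure as a
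polynomial in $\eta$:
\[
I=\frac1c\left(\eta-\sqrt5\,\eta^{-1}\right)
 =\frac1c\left((1+\sqrt5)\,\eta+\frac{\eta^3}{\sqrt5}\right).
\]

\end{document}
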